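\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath, amssymb, latexsym, amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{{{}^{\N}\N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\BG}{\mathrm{B}_\Gamma}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sbst}{\subseteq}
\newcommand{\inv}{^{-1}}
\newcommand{\Impl}{\Rightarrow}
\newcommand{\rs}{{\restriction}}
\renewcommand{\b}{\mathfrak{b}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\be}{\begin{enumerate}}
\newcommand{\ee}{\end{enumerate}}

\title[Hereditarily Hurewicz sets of slaloms]{Hereditarily Hurewicz sets of slaloms and their Borel images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
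\begin{abstract}
If all Borel images of a set of reals in the Baire space are bounded, then all of its subsets
satisfy $\sone(\Gamma,\Gamma)$, and this in turn makes the set hereditarily Hurewicz.
Zdomskyy asked in 2007 whether either implication can be reversed.
We show that under the Continuum Hypothesis neither can:
There is a hereditarily Hurewicz set which fails even $\sone(\Gamma,\cO)$,
and there is a hereditarily $\sone(\Gamma,\Gamma)$ set, which is moreover a $\gamma$-set,
with a dominating Borel image. It follows that both questions are independent of ZFC.

The points of our examples are slaloms. The proof uses a Borel game in which two players fill one slalom together.
\end{abstract}

\maketitle

\section{Introduction}

A set of reals (that is, a separable, zero-dimensional metrizable space) $X$ is
\emph{hereditarily Hurewicz} if all of its subspaces have the covering property
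introduced in \cite{Hure}:
\begin{quote}
Whenever $A\sbst X$ and $\cU_0,\cU_1,\dots$ are open covers of $A$, one can choose finite
sets $\cF_n\sbst\cU_n$ so that each point of $A$ lies in $\bigcup\cF_n$ for all but finitely many $n$.
\end{quote}
Fremlin and Miller \cite{FM} proved that such a set is a \emph{$\sigma$-set}:
Its $G_\delta$ subsets, and hence all of its Borel subsets, are relatively $F_\sigma$.
In fact, the hereditarily Hurewicz sets are exactly the Hurewicz $\sigma$-sets \cite{TZ}.
Since the Borel structure of these sets is so simple, one may expect their covering property to
extend to Borel covers.

A theorem of Tsaban \cite{slaloms} turns this into a question about single covers.
Call a cover \emph{large} if every point belongs to infinitely many of its members,
and \emph{groupable} if it can be partitioned into finite families $\cF_0,\cF_1,\dots$ such that
every point lies in $\bigcup\cF_n$ for all but finitely many $n$. Tsaban showed that a set of
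reals is Hurewicz if, and only if, its countable large open covers are all groupable.
He also observed that the same statement for Borel covers characterizes the Borel version of
the Hurewicz property. The latter is equivalent to each of the following \cite{CBC,TZ}:
All Borel images of $X$ in the Baire space $\NN$ are bounded with respect to eventual dominance;
$X$ is a QN-space in the sense of \cite{BRR};
the function space $C_p(X)$ has Arhangel'ski\u{\i}'s property $\alpha_1$;
and $X$ satisfies $\sone(\BG,\BG)$.

Here $\sone(\cA,\cB)$ means that, given a sequence of covers from $\cA$, one can pick one member
of each and obtain a cover in $\cB$. A cover is \emph{point-cofinite} if it is infinite and
every point belongs to all but finitely many of its members. It is an \emph{$\omega$-cover} if every
finite set is contained in one of its members. In both cases the whole space is not allowed as a member.
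The symbols $\cO$, $\Gamma$, and $\BG$ stand for the open covers, the point-cofinite open covers, and the
countable point-cofinite Borel covers. A \emph{$\gamma$-set} \cite{GN} is a set of reals
whose open $\omega$-covers all have point-cofinite subcovers.

We have the implications
$$\sone(\BG,\BG)\ \Impl\ \text{hereditarily }\sone(\Gamma,\Gamma)\ \Impl\ \text{hereditarily Hurewicz}.$$
Zdomskyy \cite[Section 3]{Zd} asked whether either of them can be reversed, and singled out the following
problem:
\begin{quote}
Does every hereditarily Hurewicz space satisfy $\sone(\BG,\BG)$?
\end{quote}

Without the word ``hereditarily'', the answers are known. There are, consistently,
$\sone(\Gamma,\Gamma)$ sets which are not QN-spaces \cite{BRR}. Assuming the Continuum Hypothesis,
Repov\v{s}, Tsaban, and Zdomskyy \cite{RTZ} constructed a Hurewicz set without perfect subsets
which fails $\sone(\Gamma,\Gamma)$. More recently, Szewczak, Weiss, and Zdomskyy \cite{SWZ}
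obtained one which maps continuously onto the Cantor space, and therefore fails $\sone(\Gamma,\cO)$.
A set with such a mapping is never a $\sigma$-set (Remark~\ref{onto}).
The familiar hereditarily Hurewicz sets, such as Sierpi\'nski sets and sets of cardinality less
than $\b$, have bounded Borel images.

We solve both of Zdomskyy's problems in the negative. Assuming the Continuum Hypothesis, we construct:
\begin{quote}
A hereditarily Hurewicz set which does not satisfy $\sone(\Gamma,\cO)$; and
a $\gamma$-set which satisfies $\sone(\Gamma,\Gamma)$ hereditarily and has a dominating Borel image.
\end{quote}
A dominating Borel image rules out even the Borel version of Menger's property,
the weakest of the Borel covering properties classified in \cite{CBC}.
Some hypothesis beyond ZFC is necessary (Corollary~\ref{indep}).

The proof in \cite{slaloms} rests on a dictionary: To group a large cover is to make each of the sets
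$\{n : x\in U_n\}$ meet almost all intervals of one partition of $\N$, and this is possible exactly when
these sets form a bounded family. We quote Tsaban's theorem when checking that our examples are hereditarily Hurewicz. Their points are
slaloms in the sense of Bartoszy\'nski \cite{Bar}, that is, sequences of finite sets of
prescribed sizes. A slalom has room for many values in each coordinate. We spend part of this room on
deciding membership in Borel sets. The rest is used to store arbitrarily large values, and these prevent one closed cover from being
groupable.

\section{Two players and one slalom}

The results of this section are proved in ZFC. Let $\N=\{0,1,\dots\}$ and
$$\Delta=\{(k,t)\in\N\times\N : k\le t\}.$$
We call $k$ the \emph{column} of the pair $(k,t)$, and $t$ its \emph{time}. For $x\sbst\Delta$, write
$$x(k)=\{t : (k,t)\in x\},\qquad x\rs t=\{(k,t')\in x : t'<t\}.$$
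The set $x\rs t$ is finite. With the product topology, $P(\Delta)$ is a copy of the Cantor space, in which the sets
$\{y : y\rs t=x\rs t\}$ form a local base at $x$.
A map $\psi$ from a subset of $P(\Delta)$ into $P(\Delta)$ is \emph{causal} if
$x\rs t=y\rs t$ implies $\psi(x)\rs t=\psi(y)\rs t$. Causal maps are continuous.

For $w\in\NN$ and $t\in\N$, let
$$L(w,t)=\{x\sbst\Delta : x\rs t=\emptyset\text{ and }|x(k)|\le w(k)\text{ for all }k\}.$$
The first lemma says that by doubling the width of our slaloms, we can decide membership in any given Borel set.

\begin{lem}\label{game}
Let $w\in\NN$ and $t\in\N$, and let $B\sbst P(\Delta)$ be Borel.
There is a causal map $a:L(w,t)\to L(w,t)$ such that the set
$$\{x\cup a(x) : x\in L(w,t)\}$$
is either contained in $B$ or disjoint from $B$.
\end{lem}
\begin{proof}
Two players play a round for each $t'=t,t+1,\dots$. In round $t'$, first ONE and then TWO
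chooses a subset of $\{(k,t') : k\le t'\}$; the two subsets may overlap.
Over the whole play, each player may choose at most $w(k)$ elements of column $k$, for each $k$.
In particular, the empty move is always legal. Let $u$ and $v$ be the unions of the moves of ONE and of TWO,
respectively. TWO wins if $u\cup v\in B$, and ONE wins otherwise.

The set $u\cup v$ depends continuously on the play. By Martin's theorem that Borel games are
determined \cite{Martin}, one of the players has a winning strategy.
Given $x\in L(w,t)$, let the \emph{other} player choose, in each round $t'$, the elements of $x$ of time $t'$.
These moves are legal. Let $a(x)$ be the union of the moves which the winning strategy makes in this play.
Then $a(x)\in L(w,t)$, and $a$ is causal. If the strategy belongs to TWO, then $x\cup a(x)\in B$ for all $x$.
If it belongs to ONE, then $x\cup a(x)\notin B$ for all $x$.
\end{proof}

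We will have to apply this lemma transfinitely many times without running out of room.
Call $\rho\in\NN$ a \emph{rate} if $\rho(k)\le k$ for all $k$ and $\lim_k\rho(k)=\infty$. For a rate $\rho$, the set
$$K_\rho=\{x\sbst\Delta : |x(k)|\le (k+2)^{\rho(k)}\text{ for all }k\}$$
is compact. Let $\iota(k)=k$ and $K=K_\iota$, so that $K$ contains all sets $K_\rho$.
The \emph{height} of a slalom $x\in K$ is the function $h_x\in\NN$ defined by
$$h_x(k)=\min\{t : x(k)\sbst[0,t)\}.$$
A map $\psi:K_\tau\to K_\rho$ is \emph{admissible} if it is causal and $h_x(k)\le h_{\psi(x)}(k)$ for all $x$ and $k$.
Compositions of admissible maps are admissible.

A \emph{condition} is a pair $p=(\rho,\varphi)$, where $\rho$ is a rate and $\varphi:K_\rho\to K$ is admissible.
We write $[p]$ for the compact set $\varphi[K_\rho]$, and say that $p$ is \emph{expanding} if
$x\sbst\varphi(x)$ for all $x\in K_\rho$.
For conditions $p=(\rho,\varphi)$ and $q=(\tau,\chi)$ and for $n\in\N$, let $q\le_n p$ mean that:
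\be
\item $\min\{\rho(k),n\}\le\tau(k)\le\rho(k)$ for all $k$; and
\item There is an admissible $\psi:K_\tau\to K_\rho$ such that $\chi=\varphi\circ\psi$, and
$\psi(x)\rs n=x\rs n$ for all $x\in K_\tau$.
\ee
Each relation $\le_n$ is reflexive and transitive, and $q\le_{n+1}p$ implies $q\le_n p$.
If $q\le_n p$, then $[q]\sbst[p]$ and, as $\varphi$ is causal, $\chi(x)\rs n=\varphi(x)\rs n$ for all $x\in K_\tau$.

\begin{lem}\label{fusion}
Let $p_0,p_1,\dots$ be conditions with $p_{i+1}\le_{n+i}p_i$ for all $i$.
Then there is a condition $q$ such that $q\le_{n+i}p_i$ for all $i$.
If all $p_i$ are expanding, then so is $q$.
\end{lem}
\begin{proof}
Write $p_i=(\rho_i,\varphi_i)$, and let $\psi_i:K_{\rho_{i+1}}\to K_{\rho_i}$ witness that
$p_{i+1}\le_{n+i}p_i$. Let $\tau(k)=\min_i\rho_i(k)$. By transitivity,
$$\min\{\rho_i(k),n+i\}\le\tau(k)\le\rho_i(k)$$
for all $i$ and $k$. In particular, $\tau$ is a rate.

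For $i\le j$, let $\theta_{i,j}=\psi_i\circ\dots\circ\psi_{j-1}:K_{\rho_j}\to K_{\rho_i}$, where $\theta_{i,i}$ is the identity.
Let $x\in K_\tau$. Since $\psi_j(x)\rs(n+j)=x\rs(n+j)$ and $\theta_{i,j}$ is causal,
$$\theta_{i,j+1}(x)\rs(n+j)=\theta_{i,j}(x)\rs(n+j).$$
Thus, as $j\to\infty$, the points $\theta_{i,j}(x)$ converge to a point $\theta_i(x)\in K_{\rho_i}$, and
$\theta_i(x)\rs(n+j)=\theta_{i,j}(x)\rs(n+j)$ for all $j\ge i$.
It follows that $\theta_i$ is causal and that $\theta_i(x)\rs(n+i)=x\rs(n+i)$.
By continuity, $\theta_i=\theta_{i,j}\circ\theta_j$ for all $j\ge i$.

Given $x\in K_\tau$ and $k$, choose $j\ge i$ with $n+j\ge h_x(k)$. Then $x(k)\sbst\theta_j(x)(k)$, and since
$\theta_{i,j}$ is admissible,
$$h_x(k)\le h_{\theta_j(x)}(k)\le h_{\theta_i(x)}(k).$$
Hence $\theta_i$ is admissible. Let $\chi=\varphi_0\circ\theta_0$ and $q=(\tau,\chi)$. For each $i$ we have
$\chi=\varphi_0\circ\theta_{0,i}\circ\theta_i=\varphi_i\circ\theta_i$, and thus $q\le_{n+i}p_i$.
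Finally, if all $p_i$ are expanding, then
$x\rs(n+i)\sbst\varphi_i(x)\rs(n+i)=\chi(x)\rs(n+i)$ for all $i$, that is, $x\sbst\chi(x)$.
\end{proof}

The following theorem is the heart of the construction. To obtain $q\le_n p$ we cannot afford to play the game of
Lemma~\ref{game} in the first few columns. Instead, we start a new game whenever an element shows up in one of these columns.
This happens only a bounded number of times.

\begin{thm}\label{sigmacompact}
Let $p$ be a condition, let $n\in\N$, and let $B\sbst K$ be Borel. There is a condition $q\le_n p$ such that
$[q]\cap B$ is $\sigma$-compact. If $p$ is expanding, then $q$ can be chosen expanding.
\end{thm}
\begin{proof}
Let $p=(\rho,\varphi)$. Fix $c$ such that $\rho(k)\ge 2n+1$ for all $k\ge c$, and define
$$\tau(k)=\begin{cases}\min\{\rho(k),n\} & k<c\\ \rho(k)-n-1 & k\ge c\end{cases}
\qquad\quad
w(k)=\begin{cases}0 & k<c\\ (k+2)^{\tau(k)} & k\ge c.\end{cases}$$
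Then $\tau$ is a rate, and $\min\{\rho(k),n\}\le\tau(k)\le\rho(k)$ for all $k$.
For each $t\in\N$ and each $s\sbst\Delta$ with $s=s\rs t$, let $a_{s,t}:L(w,t)\to L(w,t)$ be a map as in Lemma~\ref{game},
for the Borel set
$$B_s=\{z\sbst\Delta : s\cup z\in\varphi\inv[B]\}.$$

Let $x\in K_\tau$. Define its set of \emph{starting times} by
$$T(x)=\{n\}\cup\{t+1 : t\ge n\text{ and }t\in x(k)\text{ for some }k<c\}.$$
For $k<c$ we have $|x(k)|\le(c+1)^n$, and therefore
$$|T(x)|\le 1+c(c+1)^n\le(c+1)^{n+1}.$$
Enumerate $T(x)$ as $n=t_0<t_1<\dots<t_l$, and put $t_{l+1}=\infty$. For $i\le l$, let
$$x_i=\{(k,t)\in x : k\ge c\text{ and }t_i\le t<t_{i+1}\}\in L(w,t_i).$$
We define $\psi(x)$ by recursion on $i$. Let $\psi(x)\rs t_0=x\rs t_0$. Once $s_i=\psi(x)\rs t_i$ is defined,
let $\psi(x)$ have the same elements of time $t$ as
$$x\cup a_{s_i,t_i}(x_i),$$
for all $t$ with $t_i\le t<t_{i+1}$. Clearly, $x\sbst\psi(x)$ and $\psi(x)\rs n=x\rs n$.

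We check that $\psi(x)\in K_\rho$. If $k<c$, then $w(k)=0$ and thus $\psi(x)(k)=x(k)$. If $k\ge c$, then $x$ and each of the
$l+1$ sets $a_{s_i,t_i}(x_i)$ have at most $w(k)$ elements in column $k$. Thus,
$$|\psi(x)(k)|\le\bigl((c+1)^{n+1}+1\bigr)w(k)\le(k+2)^{n+1}w(k)=(k+2)^{\rho(k)}.$$

Next, we check that $\psi$ is causal. The set $x\rs t$ determines which numbers $\le t$ are starting times of $x$.
For each $i$ with $t_i<t$, it also determines $\min\{t_{i+1},t\}$ and $x_i\rs t$. As the maps $a_{s_i,t_i}$ are causal, it follows by
induction on $i$ that it determines $\psi(x)\rs\min\{t_{i+1},t\}$. Hence it determines $\psi(x)\rs t$.

Consequently, $\psi:K_\tau\to K_\rho$ is admissible, and $q=(\tau,\varphi\circ\psi)\le_n p$.
If $p$ is expanding, then so is $q$.

It remains to show that $[q]\cap B$ is $\sigma$-compact. For $t\ge n$ and a finite set $u\sbst\Delta$, let
$$C_{u,t}=\{x\in K_\tau : x\rs t=u\text{ and }\max T(x)=t\}.$$
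These countably many sets cover $K_\tau$. They are compact: Whether $t\in T(x)$ depends only on $x\rs t$, and
there is no later starting time exactly when $x$ omits all pairs $(k,t')$ with $k<c$ and $t'\ge t$.
Fix a nonempty $C_{u,t}$. By causality, $s=\psi(x)\rs t$ is the same for all $x\in C_{u,t}$.
For each such $x$, the set $x'=x\setminus u$ belongs to $L(w,t)$ and is the last of the pieces $x_i$, so that
$$\psi(x)=s\cup x'\cup a_{s,t}(x').$$
Thus, $\varphi(\psi(x))\in B$ if, and only if, $x'\cup a_{s,t}(x')\in B_s$. By the choice of $a_{s,t}$, this does not depend on $x$.
We conclude that $[q]$ is the union of the compact sets $\varphi[\psi[C_{u,t}]]$, each of which is either contained in $B$ or disjoint from $B$.
\end{proof}

The last lemma of this section is needed only for the $\gamma$-set. It adapts an argument of Galvin and Miller \cite{GM}.
We fix a partition of the time axis into long intervals, and postpone each element of a slalom to the end of its interval.
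This empties the interiors of the intervals without lowering the height.

\begin{lem}\label{gamma}
Let $P$ be a nonempty countable set of conditions. Let $D\sbst K$ be a countable set which contains $\varphi(x)$ whenever
$(\rho,\varphi)\in P$ and $x\in K_\rho$ is finite. Let $\cU$ be a family of open subsets of $K$ such that each finite subset of $D$
is contained in a member of $\cU$. Then there are $U_0,U_1,\ldots\in\cU$ such that, for
$W=\bigcup_i\bigcap_{j\ge i}U_j$:
\be
\item $D\sbst W$; and
\item For each $p\in P$ and each $n$, there is $q\le_n p$ with $[q]\sbst W$.
\ee
\end{lem}
\begin{proof}
Enumerate $P=\{(\rho_i,\varphi_i) : i\in\N\}$ and $D=\{d_i : i\in\N\}$, allowing repetitions. Let $t_0=0$.
Given $t_j$, let $S_j$ be the finite set of all pairs $(i,s)$ with $i\le j$, $s\in K_{\rho_i}$, and $s=s\rs(t_j+1)$.
Choose $U_j\in\cU$ containing $d_0,\dots,d_j$ and all points $\varphi_i(s)$ with $(i,s)\in S_j$.
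By continuity, there is $t_{j+1}>t_j$ such that $\varphi_i(y)\in U_j$ whenever $(i,s)\in S_j$, $y\in K_{\rho_i}$, and $y\rs t_{j+1}=s$.
Then (1) holds.

Let $p=(\rho_i,\varphi_i)$ and $n$ be given. Put $\pi(t)=t$ for $t<n$, and $\pi(t)=\min\{t_j : t_j\ge t\}$ for $t\ge n$. For $x\in K_{\rho_i}$, let
$$\psi(x)=\{(k,\pi(t)) : (k,t)\in x\}.$$
No column becomes larger, and $\pi(t)\ge t$ for all $t$. It follows that $\psi$ is an admissible map from $K_{\rho_i}$ to itself,
with $\psi(x)\rs n=x\rs n$. Thus, $q=(\rho_i,\varphi_i\circ\psi)\le_n p$.
Let $y=\psi(x)$, and let $j\ge i$ be such that $t_j\ge n$. Then $y$ has no elements of time strictly between $t_j$ and $t_{j+1}$.
Hence $(i,y\rs t_{j+1})\in S_j$, and $\varphi_i(y)\in U_j$. This shows that $[q]\sbst W$.
\end{proof}

\section{The main theorem}

\begin{thm}\label{main}
Assume the Continuum Hypothesis. There are sets of reals $X$ and $Y$ such that:
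\be
\item Both sets are hereditarily Hurewicz.
\item Each of them is mapped onto a dominating subset of $\NN$ by a function of the first Baire class, and has a countable large
closed cover which is not groupable.
\item $X$ does not satisfy $\sone(\Gamma,\cO)$, even for clopen covers.
\item $Y$ and all of its Borel subsets are $\gamma$-sets, and every subset of $Y$ satisfies $\sone(\Gamma,\Gamma)$ and $\sone(\cO,\cO)$.
\ee
\end{thm}
\begin{proof}
Both sets are subsets of $K$, obtained from two versions of one construction. We write $Z$ for the resulting set when the version does not matter.

Let $B_\alpha$, $\cU_\alpha$, and $g_\alpha$, for $\alpha<\aleph_1$, enumerate respectively the Borel subsets of $K$, the countable families of
open subsets of $K$, and the functions $g\in\NN$ with $g(k)\ge k$ for all $k$. We identify each $g_\alpha$ with its graph,
which belongs to $K_\rho$ for every rate $\rho$.

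We will define nonempty countable sets of conditions $P_\alpha$, $\alpha<\aleph_1$. Given these, put
\begin{align*}
E_\alpha&=\bigcup\{[p] : p\in P_\alpha\},\\
D_\alpha&=\{\varphi(x) : (\rho,\varphi)\in P_\alpha,\ x\in K_\rho,\text{ and $x$ is finite or }x=g_\alpha\},\\
Z_\alpha&=\bigcup\{D_\beta : \beta\le\alpha\}.
\end{align*}
Thus, $D_\alpha\sbst E_\alpha$ and $Z_\alpha$ is countable. In both versions we require:
\be
\item[(a)] If $\beta<\alpha$, $p\in P_\beta$, and $n\in\N$, then there is $q\in P_\alpha$ with $q\le_n p$.
\item[(b)] If $\beta<\alpha$, then $E_\alpha\sbst E_\beta$.
\item[(c)] $E_{\alpha+1}\cap B_\alpha$ is $\sigma$-compact.
\ee
The additional requirement for $X$ is (d), and the one for $Y$ is (e):
\be
\item[(d)] All conditions in $P_\alpha$ are expanding.
\item[(e)] If each finite subset of $Z_\alpha$ is contained in a member of $\cU_\alpha$, then there are
$U_0,U_1,\ldots\in\cU_\alpha$ such that each point of $Z_\alpha\cup E_{\alpha+1}$ belongs to $U_j$ for all but finitely many $j$.
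\ee

\emph{First step:} The only member of $P_0$ is $(\iota,\mathrm{id}_K)$.

\emph{Successor step:} Assume that $P_\beta$ is defined for all $\beta\le\alpha$. If we are constructing $Y$ and the premise of (e) holds,
apply Lemma~\ref{gamma} to $P_\alpha$, $Z_\alpha$, and $\cU_\alpha$, and for each $p\in P_\alpha$ and each $n$ choose $p_n\le_n p$ with $[p_n]\sbst W$.
In all other cases, let $p_n=p$. By Theorem~\ref{sigmacompact}, choose $q_{p,n}\le_n p_n$ such that $[q_{p,n}]\cap B_\alpha$ is $\sigma$-compact,
and such that $q_{p,n}$ is expanding if $p_n$ is. Let
$$P_{\alpha+1}=\{q_{p,n} : p\in P_\alpha,\ n\in\N\}.$$
Requirement (a) follows from the induction hypothesis and the transitivity of $\le_n$. The other requirements hold by our choices.

\emph{Limit step:} Let $\alpha$ be a limit ordinal. For each $\beta<\alpha$, each $p\in P_\beta$, and each $n$, choose ordinals
$\beta=\beta_0<\beta_1<\cdots$ cofinal in $\alpha$. Using (a), choose $p_i\in P_{\beta_i}$ with $p_0=p$ and $p_{i+1}\le_{n+i}p_i$ for all $i$.
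Let $P_\alpha$ consist of the conditions $q$ provided by Lemma~\ref{fusion}, one for each triple $(\beta,p,n)$.
Such a condition satisfies $q\le_n p$ and $[q]\sbst\bigcap_iE_{\beta_i}$. This gives (a) and (b), and Lemma~\ref{fusion} also gives (d) in the case of $X$.

This completes the recursion. Let $Z=\bigcup_{\alpha<\aleph_1}D_\alpha$. By the first step, $Z$ contains all finite members of $K$. By (b),
\begin{equation}\label{tail}
Z\sbst Z_\alpha\cup E_{\alpha+1}\quad\text{for all }\alpha<\aleph_1.
\end{equation}

\begin{lem}\label{hull}
For each Borel set $B\sbst K$, there is a $\sigma$-compact set $F$ such that $Z\cap B\sbst F\sbst B$.
\end{lem}
\begin{proof}
If $B=B_\alpha$, take $F=(Z_\alpha\cup E_{\alpha+1})\cap B$, and use (c) and \eqref{tail}.
\end{proof}

We now prove the four assertions of the theorem.

(1) Let $A\sbst Z$. By the main theorem of \cite{slaloms}, it suffices to show that each countable large open cover of $A$ is groupable.
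Enumerate such a cover bijectively as $\{U_n\cap A : n\in\N\}$, with each $U_n$ open in $K$. The set
$B=\bigcap_m\bigcup_{n\ge m}U_n$ is Borel and contains $A$. By Lemma~\ref{hull}, there are compact sets
$F_0\sbst F_1\sbst\dots\sbst B$ whose union contains $A$. By compactness, we can choose $0=g(0)<g(1)<\cdots$ so that
$$F_i\sbst\bigcup\{U_n : g(i)\le n<g(i+1)\}$$
for all $i$. For each $z\in A$, the set $\{n : z\in U_n\}$ meets all but finitely many of the intervals $[g(i),g(i+1))$.
These intervals group the cover.

(2) The function $z\mapsto h_z$ is the pointwise limit of the continuous functions $z\mapsto h_{z\rs t}$, and so is of the first Baire class.
Given $\alpha$, take $(\rho,\varphi)\in P_\alpha$ and $z=\varphi(g_\alpha)\in Z$. As $\varphi$ is admissible,
\begin{equation}\label{dom}
h_z(k)>g_\alpha(k)\quad\text{for all }k.
\end{equation}
Thus, $\{h_z : z\in Z\}$ is dominating.

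For each $k$ and each set $a\sbst[k,\infty)$ of cardinality at most $(k+2)^k$, let
$$C_{k,a}=\{z\in Z : z(k)=a\}.$$
These sets are closed in $Z$. They are distinct, since $Z$ contains all finite members of $K$.
For each $k$, every point of $Z$ belongs to exactly one of the sets $C_{k,a}$. Hence they form a countable large cover of $Z$.
Consider any partition of this cover into finite families $\cF_0,\cF_1,\dots$.
Choose $\alpha$ such that $a\sbst[0,g_\alpha(k))$ whenever $C_{k,a}\in\cF_0\cup\dots\cup\cF_{2k+1}$, and let $z\in Z$ satisfy \eqref{dom}.
Then $C_{k,z(k)}\notin\cF_0\cup\dots\cup\cF_{2k+1}$ for all $k$.
It follows that, for each $N$, a set $C_{k,z(k)}$ can belong to one of $\cF_0,\dots,\cF_{2N-1}$ only if $k<N$.
Thus, at least $N$ of these $2N$ families do not cover $z$. The cover is therefore not groupable.

(3) For $(k,t)\in\Delta$, let $U_{k,t}=\{x\in X : (k,t)\notin x\}$. These are distinct, proper clopen subsets of $X$, because $X$ contains the
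slaloms $\{(k,t)\}$. The columns of a slalom are finite, so for each $k$ the family $\{U_{k,t} : t\ge k\}$ is a point-cofinite cover of $X$.
Any selection from these covers has the form $\{U_{k,g_\alpha(k)} : k\in\N\}$ for some $\alpha$.
Take $(\rho,\varphi)\in P_\alpha$ and $x=\varphi(g_\alpha)\in X$. By (d), $g_\alpha\sbst x$, and thus $x$ belongs to none of the selected sets.

(4) The finite powers of $Y$ are Lindel\"of. Hence each open $\omega$-cover of $Y$ contains a countable one, which has the form
$\{U\cap Y : U\in\cU_\alpha\}$ for some $\alpha$. By (e) and \eqref{tail}, there are $U_0,U_1,\ldots\in\cU_\alpha$ such that each point of $Y$
belongs to $U_j$ for all but finitely many $j$. Since no $U_j$ contains $Y$, the family $\{U_j\cap Y : j\in\N\}$ is infinite, and is
a point-cofinite subcover. Thus, $Y$ is a $\gamma$-set.

We use two known facts: An $F_\sigma$ subset of a $\gamma$-set is a $\gamma$-set \cite{GM}, and every $\gamma$-set satisfies
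$\sone(\Gamma,\Gamma)$ and $\sone(\cO,\cO)$ \cite{GN,coc2}.
By Lemma~\ref{hull}, each Borel subset of $Y$ is $F_\sigma$ in $Y$, and so is a $\gamma$-set.

Finally, let $A\sbst Y$, and consider a sequence of point-cofinite open covers of $A$. We may assume that they are countable, and enumerate the $n$th one bijectively as
$\{U_{n,m}\cap A : m\in\N\}$, with each $U_{n,m}$ open in $Y$. The set
$$B=\bigcap_n\bigcup_l\bigcap_{m\ge l}U_{n,m}$$
is a Borel subset of $Y$ containing $A$, and for each $n$ the sets $U_{n,m}\cap B$, $m\in\N$, form a point-cofinite cover of $B$.
As $B$ satisfies $\sone(\Gamma,\Gamma)$, there is a selection from these covers which is a point-cofinite cover of $B$.
None of the selected sets contains $A$, and therefore their traces on $A$ form a point-cofinite cover of $A$.
For $\sone(\cO,\cO)$, argue in the same way with countable open covers of $A$ and the set $B=\bigcap_n\bigcup_mU_{n,m}$.
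\end{proof}

\begin{rem}\label{onto}
The dominating image in Theorem~\ref{main} cannot be improved to the whole Baire space, by a diagonal argument due to Rec\l{}aw (see \cite{MillerBook}).
Assume that $Z\sbst K$ and that $f$ is a Borel map from $Z$ onto $S$, where $S$ is the Baire space or the Cantor space.
Let $U\sbst S\times K$ be a universal $F_\sigma$ set. Then $\{z\in Z : (f(z),z)\notin U\}$ is a Borel subset of $Z$ which is not $F_\sigma$ in $Z$.
Thus, $Z$ is not a $\sigma$-set.
\end{rem}

Together with a theorem of Miller, our examples determine the status of Zdomskyy's problems.

\begin{cor}\label{indep}
Each of the following assertions about sets of reals is independent of ZFC:
\be
\item Every hereditarily Hurewicz set satisfies $\sone(\BG,\BG)$.
\item Every hereditarily Hurewicz set satisfies $\sone(\Gamma,\Gamma)$.
\item Every hereditarily $\sone(\Gamma,\Gamma)$ set satisfies $\sone(\BG,\BG)$.
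\ee
\end{cor}
\begin{proof}
Under the Continuum Hypothesis, the set $X$ of Theorem~\ref{main} refutes (1) and (2), and the set $Y$ refutes (3).
Miller \cite{Miller79} proved that it is consistent that all $\sigma$-sets of reals are countable.
In that case all hereditarily Hurewicz sets are countable, by the Fremlin--Miller theorem. Countable sets satisfy $\sone(\BG,\BG)$, and so all three assertions hold.
\end{proof}

\begin{rem}
The scheme of our recursion, with countable families of compact sets which are continued through limit stages by fusion, goes back to
Todor\v{c}evi\'c's construction, from $\diamondsuit$, of an uncountable set all of whose subsets are $\gamma$-sets (see \cite{GM}).
Theorem~\ref{sigmacompact} was suggested by the Stepr\=ans forcing, which adds an unbounded real although its compact conditions are dense.
That density also has a proof by a Borel game; see Sabok \cite{Sabok}.
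Separation of a set from the complement of a Borel superset by a $\sigma$-compact set, as in Lemma~\ref{hull}, was studied by Banakh and Zdomskyy \cite{BZ}.

We do not claim that all subsets of $Y$ are $\gamma$-sets. This need not hold for a $\gamma$-set which is a $\sigma$-set \cite{MillerNon},
and we do not know whether a set all of whose subsets are $\gamma$-sets can have an unbounded Borel image.
\end{rem}

\end{document}
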